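\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\varepsilon}

\title[The topology of sublevel sets on convex domains]
{The Topology of Sublevel Sets for Special Lagrangian and Hessian Equations on Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Betti numbers occur for sublevel sets of smooth
zero-Dirichlet solutions on uniformly convex domains, for the special
Lagrangian equation with any phase $\Theta>\pi/2$ and for the Hessian quotient
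equations. Apart from the vanishing forced by the number of positive Hessian
eigenvalues, they are arbitrary. We also show that, for all large $k$ and all
$n>k$, the solution of $\sigma_k(D^2u)=1$ on a uniformly convex domain in
$\R^n$ can have any number of local minima.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_1(A),\dots,\lambda_n(A)$ be the eigenvalues of
$A\in\operatorname{Sym}(n)$. Write $\sigma_k(A)$ for their $k$-th elementary
symmetric function, with $\sigma_0=1$, and put
\[
 \F_n(A)=\sum_{j=1}^n\arctan\lambda_j(A),\qquad
 \Gamma_k=\{A:\sigma_1(A)>0,\dots,\sigma_k(A)>0\}.
\]
On a bounded convex domain $\Omega\subset\R^n$ we consider the special
Lagrangian equation \cite{HL82},
\begin{equation}\label{eq:SL}
 \F_n(D^2u)=\Theta\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
and, for $0\le l<k\le n$, the problem
\begin{equation}\label{eq:HQ}
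 \frac{\sigma_k(D^2u)}{\sigma_l(D^2u)}=1,\quad D^2u\in\Gamma_k
 \quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
The latter is the $k$-Hessian equation when $l=0$ and a Hessian quotient
equation when $l\ge1$. Solutions are unique by the comparison principle. On
smooth uniformly convex domains, \eqref{eq:HQ} has a smooth solution
\cite{CNS,Trudinger}. Problem \eqref{eq:SL} has a viscosity solution
\cite{HL09}, which is smooth in $\Omega$ when $\Theta\ge(n-2)\pi/2$ \cite{Lu}.

In the classical cases the solution has convex sublevel sets. For $\Delta u=1$
this goes back to Makar-Limanov \cite{ML} and Kennington \cite{Kennington}. For
$\sigma_2(D^2u)=1$ it was proved in dimension three by Ma and Xu \cite{MaXu}
and by Salani \cite{Salani}, and in all dimensions in recent work of Li, Ma, Qiu
and Salani \cite{LMS,LMQS}. The three-dimensional result covers \eqref{eq:SL}
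with $n=3$ and $\Theta=\pi/2$. For $\Theta\ge(n-1)\pi/2$, and for $k=n$, the
solution itself is convex.

Convexity fails for other equations. Wang \cite{Wang} found a counterexample
for the constant mean curvature equation. Semilinear counterexamples are due to
Hamel, Nadirashvili and Sire \cite{HNS} and, for stable solutions, to Zhang
\cite{Zhang}; see also the survey \cite{ZhangSurvey}. Closest to the present
paper, Qiu \cite{Qiu} constructed a nonconvex sublevel set for \eqref{eq:SL}
with $n=3$ and $\pi/2<\Theta<\pi$, and \cite{LMQS} contains one for the
$3$-Hessian equation.

These results do not decide whether convexity of the domain still controls the
topology of the solution. The distinction is real: the stable solutions in
\cite{Zhang} have nonconvex level sets, but only one critical point, by the
theorem of Cabr\'e and Chanillo \cite{CC}. The examples of torsion functions and
stable solutions with many critical points in \cite{GG,DG} live on nonconvex
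domains. We therefore ask whether a solution of \eqref{eq:SL} or \eqref{eq:HQ}
on a convex domain has a single critical point and, if not, what its sublevel
sets can look like.

By a \emph{compact smooth domain} in $\R^p$ we mean a nonempty compact
$p$-dimensional submanifold with boundary, not necessarily connected. We say
that a problem \emph{realizes} such a set $A$ if there are a smooth, bounded,
uniformly convex domain $\Omega\subset\R^n$, a solution
$u\in C^\infty(\overline\Omega)$ with only nondegenerate critical points, and a
regular value $c<0$ such that $\{u<c\}$ is homotopy equivalent to $A$. Below,
$\widetilde H_j$ denotes reduced integral homology.

\begin{theorem}\label{thm:SL}
Let $n\ge3$ and $\pi/2<\Theta<n\pi/2$, and set
\[
 p=n-1-\lfloor 2\Theta/\pi\rfloor .
\]
\begin{enumerate}
\item[(a)] If $\Omega$ is bounded and convex and
$u\in C^\infty(\Omega)\cap C(\overline\Omega)$ solves \eqref{eq:SL}, then every
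nonempty sublevel set $\{u<c\}$ has $\widetilde H_j=0$ for all $j\ge p$.
\item[(b)] If $p\ge1$, then \eqref{eq:SL} realizes every compact smooth domain
in $\R^p$.
\end{enumerate}
\end{theorem}

For $p\ge1$, the Betti numbers of a compact smooth domain in $\R^p$ can be any
$b_0\ge1$ and $b_1,\dots,b_{p-1}\ge0$. Theorem~\ref{thm:SL} therefore gives the
complete list of Betti numbers that occur. In particular, whenever
$\pi/2<\Theta<(n-1)\pi/2$, a sublevel set can have any number of components,
each of which contains a local minimum. This includes the range of \cite{Qiu},
and the critical phase in all dimensions $n\ge4$. By \cite{MaXu}, the assumption
$\Theta>\pi/2$ cannot be dropped.

\begin{theorem}\label{thm:HQ}
Let $0\le l<k\le n$.
\begin{enumerate}
\item[(a)] If $\Omega$ is bounded and convex and
$u\in C^\infty(\Omega)\cap C(\overline\Omega)$ solves \eqref{eq:HQ}, then every
nonempty sublevel set $\{u<c\}$ has $\widetilde H_j=0$ for all $j\ge n-k$.
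\item[(b)] If $l\ge1$ and $k<n$, then \eqref{eq:HQ} realizes every compact
smooth domain in $\R^{n-k}$.
\item[(c)] There is an absolute constant $k_0$ such that, for $k_0\le k<n$, the
$k$-Hessian equation realizes every compact smooth domain in
$\R^{\min\{n-k,\,k-1\}}$.
\end{enumerate}
\end{theorem}

Thus the list of Betti numbers is complete for all Hessian quotient equations,
and for the $k$-Hessian equation when $k\ge k_0$ and $n<2k$. Uniqueness of the
critical point fails for every $k\ge k_0$ in every dimension $n>k$. Some
restriction on $k$ is necessary in (c), since $k=1,2$ give convex sublevel
sets. We do not compute $k_0$, and we leave the range $3\le k<k_0$ open.

Parts (a) are elementary Morse theory. For the constructions we use long
domains with slowly varying sections, as in \cite{Wang,Zhang,Qiu}. The harmonic
perturbations of a round section, the tangential test and the quartic cap are
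taken from \cite{Qiu}. What we add first is control of the \emph{minimum value}
on a section. We deform the section so that the total space is strictly convex
while this minimum value is a concave function of the slow variables. The
resulting margin allows us to prescribe the solution along the minima, up to
scaling. For \eqref{eq:SL} and for Hessian quotients, a round section suffices.
For the $k$-Hessian equation the sections solve the Monge--Amp\`ere equation,
and the round model gives the wrong sign. We replace it by a strongly asymmetric
section in high dimension. Finally, we correct the model to an exact solution,
with an error that is small in $C^2$ in the slow variables, and define $\Omega$
by its zero level. This gives smooth solutions at subcritical phases too.

\section{Construction of the local models}

\subsection{Sections and a quadratic form}

Let $F$ be a smooth function on an open subset of $\operatorname{Sym}(n)$.
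Split $\R^n=\R^q\times\R^d$, and put $F_0(B)=F(0\oplus B)$ for
$B\in\operatorname{Sym}(d)$. A \emph{section} consists of a bounded convex
domain $K\subset\R^d$ and a function $U_0$, smooth near $\overline K$, such that
$U_0=0$ on $\partial K$ and
\[
 D^2U_0>0,\qquad F_0(D^2U_0)=0,\qquad DF(0\oplus D^2U_0)>0
\]
near $\overline K$. The last condition is ellipticity in all $n$ variables. Let
$z_*$ be the minimum point of $U_0$, and let
\[
 Lw=DF_0(D^2U_0)[D^2w].
\]
We write $\langle\cdot,\cdot\rangle_0$ and $|\cdot|_0$ for inner products and
norms of tensors in the metric $D^2U_0$. Away from $z_*$, define
\begin{equation}\label{eq:B}
 \B(w)=|Dw|_0^2-\frac{(w-\langle Dw,DU_0\rangle_0)^2}{|DU_0|_0^2}
 =\min_{\beta\in\R}\bigl\{|Dw-\beta DU_0|_0^2+2\beta w\bigr\}.
\end{equation}
The next lemma is the part of Qiu's tangential test that we need.

\begin{lemma}[Tangential test]\label{lem:test}
Let $U=U(s,z)$, $s\in\R$, satisfy $U=U_0$, $U_s=w$ and $U_{ss}=Z$ at $s=0$. If
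$z\in\partial K$ and $(1,\xi)$ is tangent to $\{U=0\}$ at $(0,z)$, then
\[
 D^2U[(1,\xi),(1,\xi)]\ge Z-\B(w).
\]
\end{lemma}

\begin{proof}
Tangency means $w+DU_0\cdot\xi=0$. For every $\beta$, the left side therefore
equals
\[
 Z-2\beta w+2(Dw-\beta DU_0)\cdot\xi+D^2U_0[\xi,\xi],
\]
which is at least $Z-2\beta w-|Dw-\beta DU_0|_0^2$. Optimize in $\beta$.
\end{proof}

Given a solution of $Lw=0$, let $Z[w]$ solve
\begin{equation}\label{eq:Z}
 LZ=-D^2F_0(D^2U_0)[D^2w,D^2w]\quad\text{in }K,\qquad
 Z=\B(w)\quad\text{on }\partial K,
\end{equation}
and define the quadratic form
\[
 Q(w)=Z[w](z_*).
\]
The equation in \eqref{eq:Z} is the section equation differentiated twice in a
parameter. The boundary value is the threshold in Lemma~\ref{lem:test}.

A \emph{local model of rank $p$} is a section together with a $p$-dimensional
space of functions $w$, smooth near $\overline K$, which satisfy $Lw=0$ and
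$w(z_*)=0$, and on which $Q$ is negative definite.

\subsection{Round sections}

\begin{proposition}[The round model]\label{prop:round}
Let $d\ge2$ and $\alpha>0$. Suppose that $F_0(\alpha I)=0$, that
$DF(0\oplus\alpha I)>0$, and that, after multiplying $F$ by a positive
constant,
\begin{equation}\label{eq:gamma}
 DF_0(\alpha I)=I,\qquad
 D^2F_0(\alpha I)[P,P]=-\frac{\gamma}{\alpha}|P|^2
 \quad\text{for all traceless }P.
\end{equation}
If $\gamma>1$, then there are local models of every rank.
\end{proposition}

\begin{proof}
Take $K=B_1$ and $U_0=\frac\alpha2(|z|^2-1)$, so that $L=\Delta$. Let $H$ be a
homogeneous harmonic polynomial of degree $m\ge2$, with mean square one on the
unit sphere. On that sphere,
\[
 \B(H)=\frac1\alpha\bigl(|DH|^2-(m-1)^2H^2\bigr),
\]
and the mean of $|DH|^2$ is $m^2+m(m+d-2)$. Since
$\Delta|DH|^2=2|D^2H|^2$, the function $Z[H]-\frac{\gamma}{2\alpha}|DH|^2$ is
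harmonic. The mean value property gives
\begin{equation}\label{eq:Qround}
 \alpha Q(H)=\Bigl(1-\frac\gamma2\Bigr)m(2m+d-2)-(m-1)^2
 =(1-\gamma)m^2+O(m).
\end{equation}
This is negative for large $m$. If $H$ and $H'$ have different degrees, then
$HH'$ and $DH\cdot DH'$ have mean zero on the sphere, so the same computation
shows that $H$ and $H'$ are $Q$-orthogonal. It remains to take $p$ polynomials
of distinct large degrees.
\end{proof}

For $F_0=\log\det$ one has $\gamma=1$, and \eqref{eq:Qround} is positive for all
$m\ge2$. A different section is needed in that case.

\subsection{A Monge--Amp\`ere section in high dimension}

\begin{proposition}[The Monge--Amp\`ere model]\label{prop:MA}
Let $F=\log\sigma_k$ on $\Gamma_k$, and let $d=k$, so that $F_0=\log\det$. There
is an absolute constant $k_0$ such that a local model of rank $k-1$ exists for
every $k\ge k_0$.
\end{proposition}

\begin{proof}
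Put $N=k-1$. We first fix a large absolute constant $h$, and then let
$N\to\infty$. The letter $C$ denotes absolute constants, $C_h$ may depend on
$h$, and $o(1)$ refers to $N\to\infty$, uniformly in the space variables.

\smallskip
\emph{Step 1. The section.}
Write $z=(y,\tau)\in\R^N\times\R$, and set
\[
 \chi=1+\frac\tau N,\qquad \eta=\frac y\chi,\qquad r=|\eta|.
\]
Define $f(\tau)$ by $f''=\chi^N$, $f'(0)=0$ and $f(0)=-h$, and let
\[
 U_0=\frac{|y|^2}{2\chi}+f(\tau)=\frac{\chi r^2}{2}+f(\tau).
\]
Solutions that are quadratic in all variables but one are a standard source of
examples; compare \cite{Warren}.

We use $(\eta,\tau)$ as coordinates. The curves $\eta=\text{const}$ are straight
lines with affine parameter $\tau$; let $e_0$ be their velocity. The frame
$e_0,\partial_{y_1},\dots,\partial_{y_N}$ has unit volume, and in this frame
$D^2U_0=\operatorname{diag}(\chi^N,\chi^{-1},\dots,\chi^{-1})$. Hence
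$\det D^2U_0=1$, and
\begin{equation}\label{eq:frame}
\begin{gathered}
 L=\chi^{-N}\partial_\tau^2+\chi^{-1}\Delta_\eta,\qquad
 |Dw|_0^2=\chi^{-N}w_\tau^2+\chi^{-1}|D_\eta w|^2,\\
 -D^2F_0(D^2U_0)[D^2w,D^2w]=|D^2w|_0^2\ge(\chi^{-N}w_{\tau\tau})^2.
\end{gathered}
\end{equation}
As $N\to\infty$, we have $\chi\to1$ and $f\to e^\tau-1-\tau-h$ in
$C^2_{\rm loc}$. The convex domain $K=\{U_0<0\}\subset\{\chi>0\}$ therefore
satisfies
\[
 \overline K\subset\{-h-2<\tau<h,\ r^2<3h\}.
\]
Since $0\oplus D^2U_0\in\Gamma_k$, the operator $F$ is elliptic there. Thus
$(K,U_0)$ is a section, with $z_*=0$.

\smallskip
\emph{Step 2. Separated solutions.}
Put
\[
 a=\frac5h,\qquad \nu=aN,\qquad \zeta(\tau)=2(1-e^{\tau/2})<2,
\]
and let $b\in\{a,3a/2,3a\}$. On $[-h-2,h]$, let $\vartheta$ solve
\[
 \vartheta'=bN(\vartheta^2-\chi^{N-1}),\qquad
 \vartheta(h)=\chi(h)^{(N-1)/2}.
\]
When this equation is integrated from right to left, the functions
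$\chi^{(N-1)/2}\pm C_h/N$ are barriers. Hence $\vartheta=e^{\tau/2}+o(1)$. The
function $g_b=\exp(-bN\int_0^\tau\vartheta)$ then satisfies
\begin{equation}\label{eq:g}
 g_b''=b^2N^2\chi^{N-1}g_b,\qquad
 \frac{g_b'}{g_b}=-bN\bigl(e^{\tau/2}+o(1)\bigr),\qquad g_b(0)=1.
\end{equation}

For $j\in\{N,N+2\}$, let $Y_{b,j}(r)$ be the regular solution of
\[
 Y''+\frac{j-1}{r}Y'+b^2N^2Y=0,\qquad Y(0)=1.
\]
The function $\theta=-Y'/Y$ satisfies
$(r^{j-1}\theta)'=r^{j-1}(b^2N^2+\theta^2)$. As long as $\theta\le bN/3$, it
follows that
\begin{equation}\label{eq:theta}
 \frac{b^2N^2r}{j}\le\theta\le\frac{10}{9}b^2Nr.
\end{equation}
For $r^2\le3h$ we have $br\le Ch^{-1/2}$, so the right side is less than $bN/3$.
Thus $Y_{b,j}>0$ and \eqref{eq:theta} holds throughout this range. Integrating
\eqref{eq:g} and \eqref{eq:theta}, we obtain on $\overline K$
\begin{equation}\label{eq:exp}
 b\zeta-\frac59b^2r^2-o(1)\le\frac1N\log(g_bY_{b,j})
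 \le b\zeta-\frac12b^2r^2+o(1).
\end{equation}
Define
\[
 E_b=g_bY_{b,N},\qquad W=g_aY_{a,N+2},\qquad w_i=\eta_iW\quad(1\le i\le N).
\]
By \eqref{eq:frame}, $LE_b=Lw_i=0$. Also $E_b(0)=W(0)=1$ and $w_i(0)=0$.

The form $Q$ is invariant under rotations of $y$, so
$Q(\sum c_iw_i)=N^{-1}|c|^2Z(0)$, where $Z=\sum_iZ[w_i]$. We shall prove
$Z(0)<0$ by comparison with
\begin{equation}\label{eq:barrier}
 \overline Z=Z_0-e^{\nu/2}E_{3a/2}+E_{3a}+1,\qquad
 Z_0=\frac{\nu^2}{4}S-NW^2,
\end{equation}
where $S=\sum_iw_i^2=r^2W^2$.

\smallskip
\emph{Step 3. The differential inequality.}
Let $\theta$ now correspond to $Y_{a,N+2}$. By \eqref{eq:theta},
$0\le\theta\le C\nu h^{-1/2}$. Consequently
\begin{equation}\label{eq:Deta}
 \sum_i|D_\eta w_i|^2=(N-2r\theta+r^2\theta^2)W^2\le NW^2+\frac Ch\nu^2S.
\end{equation}
Together with \eqref{eq:g}, this gives
\begin{equation}\label{eq:LS}
 LS=2\sum_i|Dw_i|_0^2\le3\nu^2S+3NW^2.
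\end{equation}
Next, $LW=2\theta W/(\chi r)\ge0$, so
\[
 L(W^2)\ge2\chi^{-N}W_\tau^2\ge\nu^2W^2.
\]
Finally, $\chi^{-N}(w_i)_{\tau\tau}=\nu^2w_i/\chi$. By \eqref{eq:Z} and
\eqref{eq:frame},
\begin{equation}\label{eq:super}
 L\overline Z=LZ_0\le\frac34\nu^4S\le\chi^{-2}\nu^4S\le LZ.
\end{equation}

\smallskip
\emph{Step 4. The boundary inequality.}
On $\partial K$ we have $Z=\sum_i\B(w_i)$. Taking $\beta=0$ in \eqref{eq:B} and
using \eqref{eq:LS}, we obtain the crude bound
\begin{equation}\label{eq:crude}
 Z_0-Z\ge-C_hN^2W^2\quad\text{on }\partial K.
\end{equation}

There is a better bound where $\tau\le-h/4$. There
$(U_0)_\tau=e^\tau-1+o(1)\le-1/2$. Choose $\beta_i=(w_i)_\tau/(U_0)_\tau$ in
\eqref{eq:B}, so that the $\tau$-component of $Dw_i-\beta_iDU_0$ vanishes. By
\eqref{eq:g}, $|\beta_i|\le3\nu e^{-h/8}|w_i|$. Since $D_\eta U_0=\chi\eta$,
estimate \eqref{eq:Deta} yields
\begin{align*}
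 Z&\le\sum_i\bigl(\chi^{-1}|D_\eta w_i-\beta_i\chi\eta|^2+2\beta_iw_i\bigr)\\
 &\le3NW^2+\Bigl(\frac Ch+Che^{-h/4}+o(1)\Bigr)\nu^2S
 \le3NW^2+\frac18\nu^2S.
\end{align*}
Hence
\begin{equation}\label{eq:good}
 Z_0-Z\ge\Bigl(\frac{\nu^2r^2}{8}-4N\Bigr)W^2
 \quad\text{on }\partial K\cap\{\tau\le-h/4\}.
\end{equation}
We also record from \eqref{eq:exp} that
\begin{equation}\label{eq:two}
\begin{aligned}
 \frac1N\log W^2&\le2a\zeta-a^2r^2+o(1),\\
 \frac1N\log\bigl(e^{\nu/2}E_{3a/2}\bigr)
 &\le\frac a2+\frac32a\zeta-\frac98a^2r^2+o(1).
\end{aligned}
\end{equation}
We now check $\overline Z\ge Z$ on three parts of $\partial K$.

(i) Suppose $\tau\le-h/4$ and $r\ge1$. Then $\zeta\ge7/4$, and \eqref{eq:good}
gives $Z_0-Z\ge W^2$. By \eqref{eq:exp},
\[
 \frac1N\log W^2\ge2a\zeta-\frac{10}9a^2r^2-o(1).
\]
Since $\frac{10}9<\frac98$ and $\zeta\ge\frac74$, comparison with \eqref{eq:two}
shows that $W^2\ge e^{\nu/2}E_{3a/2}$. Thus $\overline Z\ge Z$.

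(ii) Suppose $\tau\le-h/4$ and $r\le1$. Both exponents in \eqref{eq:two} are at
most $4a+o(1)$. On the other hand, \eqref{eq:exp} gives
\[
 \frac1N\log E_{3a}\ge\frac{21}4a-5a^2-o(1)\ge5a.
\]
Therefore $E_{3a}\ge C_hN^2W^2+e^{\nu/2}E_{3a/2}$, and \eqref{eq:crude} gives
$\overline Z\ge Z$.

(iii) Suppose $\tau\ge-h/4$. If $\tau\le2$, then $-f\ge3h/4-o(1)$, so that
$r^2=-2f/\chi\ge h$ and $a^2r^2\ge5a$. If $\tau\ge2$, then $\zeta<-3$. In either
case both exponents in \eqref{eq:two} are at most $-a+o(1)$. Hence
$C_hN^2W^2+e^{\nu/2}E_{3a/2}\le1$, and again $\overline Z\ge Z$.

By \eqref{eq:super} and the maximum principle,
\[
 Z(0)\le\overline Z(0)=2-N-e^{\nu/2}<0.
\]
Thus $Q$ is negative definite on the span of $w_1,\dots,w_N$.
\end{proof}

\section{From a local model to a solution}

The purpose of this section is to prove the following statement and to deduce
the theorems from it.

\begin{proposition}\label{prop:transfer}
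If $F$ has a local model of rank $p$, where $1\le p\le q=n-d$, then the
zero-Dirichlet problem for $F(D^2u)=0$ realizes every compact smooth domain in
$\R^p$.
\end{proposition}

Fix a basis $w_1,\dots,w_p$ of the model space, and put $w^s=\sum s_iw_i$ for
$s\in\R^p$. The slow variables will be
$t=(s,s')\in\R^p\times\R^{q-p}$, where $s'$ is absent if $p=q$. Let
$\mu_0=U_0(z_*)<0$.

\subsection{Exact sections with a constant minimum}

\begin{lemma}\label{lem:family}
There are a smooth bounded convex domain $K'\Supset K$, a number $\rho>0$, and a
smooth function $\widehat U$ on $\overline{B_\rho}\times\overline{K'}$ with the
following properties:
\begin{enumerate}
\item[(i)] $F_0(D_z^2\widehat U)=0$, $D_z^2\widehat U>0$, and
$DF(0\oplus D_z^2\widehat U)>0$;
\item[(ii)] $\widehat U(0,\cdot)=U_0$, and $\widehat U>0$ on
$\overline{B_\rho}\times\partial K'$;
\item[(iii)] $\min_z\widehat U(t,z)=\mu_0+|s'|^2$, and the minimum is attained
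in $K'$;
\item[(iv)] along $\{0\}\times\partial K$, the Hessian of $\widehat U$ is
positive definite on the tangent spaces of $\{\widehat U=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\omega>0$ with $Q(w^s)\le-2\omega|s|^2$. Let $K'=\{U_0<\delta\}$, and
let $Z'[w]$ solve \eqref{eq:Z} with $K'$ in place of $K$. Schauder estimates are
uniform for small $\delta$. Hence $Z'[w]-\B(w)\to0$ on $\partial K$ as
$\delta\to0$, and $Z'[w]\to Z[w]$ uniformly on $\overline K$ by the maximum
principle. Fix $\delta$ so small that, for all $s\ne0$,
\begin{equation}\label{eq:strict}
 Z'[w^s]+\omega|s|^2>\B(w^s)\quad\text{on }\partial K,\qquad
 Z'[w^s](z_*)+\omega|s|^2<0.
\end{equation}

For small $s$, the implicit function theorem gives a solution $U(s,\cdot)$ near
$U_0$, smooth in $(s,z)$, of
\[
 F_0(D_z^2U)=0\quad\text{in }K',\qquad
 U=U_0+w^s+\tfrac12\bigl(\B(w^s)+\omega|s|^2\bigr)\quad\text{on }\partial K'.
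\]
Differentiating this problem at $s=0$ shows that the first and second
derivatives of $U$ in a direction $s$ are $w^s$ and $Z'[w^s]+\omega|s|^2$.

The function $\mu(s)=\min_zU(s,z)$ is smooth near $0$. Since $w_i(z_*)=0$, we
have $D\mu(0)=0$. Moreover,
\[
 D^2\mu(0)[s,s]=Z'[w^s](z_*)+\omega|s|^2-|Dw^s(z_*)|_0^2\le0.
\]
Set
\[
 \widehat U(t,z)=U(s,z)-\mu(s)+\mu_0+|s'|^2.
\]
Properties (i)--(iii) hold if $\rho$ is small. The terms added to $U$ have zero
gradient and nonnegative Hessian at $t=0$. By Lemma~\ref{lem:test} and
\eqref{eq:strict}, the Hessian of $\widehat U$ is positive on tangent vectors
with a nonzero $s$-component. On the remaining nonzero tangent vectors it is
positive because $D^2U_0>0$ and because of the term $|s'|^2$. This proves (iv).
\end{proof}

\subsection{Closing the zero level}

Let $A\subset\R^p$ be a compact smooth domain. Choose a Morse function $\Phi$ on
$\R^p$ which has $0$ as a regular value and satisfies
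\[
 \{\Phi\le0\}=A,\qquad \Phi(s)=|s|^4+\psi(s),\qquad \psi\in C_c^\infty(\R^p).
\]
For small $\kappa>0$, define
\begin{equation}\label{eq:V}
 V(t,z)=\widehat U(t,z)+\kappa^{-1}|t|^4+\kappa^3\psi(s/\kappa).
\end{equation}
The last term tends to zero in $C^2$ as $\kappa\to0$. Each $V(t,\cdot)$ still
satisfies (i) of Lemma~\ref{lem:family}.

\begin{lemma}[Closing the model]\label{lem:close}
For small $\kappa$, the function $V$ has only nondegenerate critical points, and
$0$ and $\mu_0$ are regular values. The set $G=\{V<0\}$ is connected and
compactly contained in $B_{\rho/2}\times K'$. The second fundamental form of
$\partial G$ is positive definite. The set $\{V<\mu_0\}$ is homotopy equivalent
to $A$.
\end{lemma}

\begin{proof}
On $\{V\le0\}$ we have $|t|^4\le C\kappa$, and $z\notin\partial K'$ by (ii).
This gives the compact containment. By (iii),
\[
 M(t):=\min_zV(t,z)=\mu_0+|s'|^2+\kappa^{-1}|t|^4+\kappa^3\psi(s/\kappa).
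\]
The function $M$ is increasing in $|s'|$, and
\[
 M(s,0)=\mu_0+\kappa^3\Phi(s/\kappa).
\]
Since $D_z^2V>0$, the critical points of $V$ correspond to those of $M$, and
hence to those of $\Phi$, with the same nullity and index. The critical values
are $\mu_0+O(\kappa^3)$ and differ from $\mu_0$. Thus $0$ and $\mu_0$ are
regular values.

For $c\le0$, the set $\{V<c\}$ has convex fibers over $\{M<c\}$. It deformation
retracts onto the graph of the fiberwise minimum point, and then onto the part
of this graph with $s'=0$. For $c=0$ the result is a ball. For $c=\mu_0$ it is a
copy of $\{\Phi<0\}$.

It remains to check the second fundamental form. We have
$D^2|t|^4\ge4|t|^2I$, while $\widehat U$ is bounded in $C^2$ and uniformly
convex in $z$. Hence there is $R$, independent of $\kappa$, such that $D^2V>0$
wherever $|t|^2\ge R\kappa$.

Where $|t|^2\le R\kappa$, the function $\kappa^{-1}|t|^4$ and its gradient are
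$O(\kappa^{1/2})$, and its Hessian is nonnegative. As $\kappa\to0$, the points
of $\partial G$ in this region approach $\{0\}\times\partial K$. At these points
$DV=D\widehat U+o(1)$ and $D^2V\ge D^2\widehat U-o(1)I$. By (iv) and
compactness, $D^2V$ is positive definite on the tangent spaces of $\partial G$
there as well.
\end{proof}

\subsection{Anisotropic rescaling and an exact solution}

Fix $\kappa$ as in Lemma~\ref{lem:close}.

\begin{lemma}[Correction]\label{lem:correct}
For small $\e>0$ there is a smooth solution $u_\e(X,z)$ of $F(D^2u_\e)=0$ in
$\R^q\times K'$ such that $v_\e(t,z)=u_\e(t/\e,z)$ satisfies
\[
 \|v_\e-V\|_{C^2(\overline{B_{\rho/2}}\times\overline{K'})}\le C\e.
\]
\end{lemma}

\begin{proof}
Choose a smooth compactly supported map $T:\R^q\to B_\rho$ which is the identity
on $\overline{B_{\rho/2}}$, and replace $V(t,z)$ by $V(T(t),z)$. Now $V$ is
defined on $\R^q\times\overline{K'}$, is independent of $t$ for large $|t|$, and
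solves the section equation for each $t$. The Hessian of $v(\e X,z)$ is
\[
 D_\e^2v=\begin{pmatrix}\e^2v_{tt}&\e v_{tz}\\ \e v_{zt}&v_{zz}\end{pmatrix}.
\]
Expand $F(D^2_\e(V+\e V_1+\e^2V_2))$ in powers of $\e$. The constant term
vanishes. For $j=1,2$, the coefficient of $\e^j$ is $L_tV_j$ plus terms
determined by $V$ and the earlier corrector, where $L_t$ is the linearization of
$F_0$ at $V(t,\cdot)$. We make both coefficients vanish by solving two linear
problems in $K'$, with zero boundary values and with $t$ as a parameter. The
functions $V_1,V_2$ are smooth and independent of $t$ for large $|t|$. Therefore
\[
 \widetilde u_\e(X,z)=(V+\e V_1+\e^2V_2)(\e X,z)
\]
satisfies
\[
 \|F(D^2\widetilde u_\e)\|_{C^{1/2}(\R^q\times\overline{K'})}\le C\e^3.
\]

Let $\mathcal L_\e$ be the linearization of $F$ at $\widetilde u_\e$. For small
$\e$ it is uniformly elliptic, has no lower-order terms, and has coefficients
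bounded in $C^{1/2}$, all uniformly in $\e$. If $K'\subset B_{R_0}$, a fixed
multiple of $R_0^2-|z|^2$ is a barrier for the Dirichlet problem on the
cylinder. Exhaustion and Schauder estimates give a right inverse
$\mathcal L_\e^{-1}:C^{1/2}\to C^{2,1/2}$ with zero boundary values and
uniformly bounded norm. The map
\[
 \varphi\longmapsto-\mathcal L_\e^{-1}
 \bigl(F(D^2\widetilde u_\e+D^2\varphi)-\mathcal L_\e\varphi\bigr)
\]
is then a contraction of a ball of radius $C'\e^3$ in $C^{2,1/2}$. Its fixed
point gives a solution $u_\e=\widetilde u_\e+\varphi$, which is smooth by
elliptic regularity. Returning to the variable $t$ multiplies derivatives of
order at most two by at most $\e^{-2}$. This proves the estimate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
We use Lemmas~\ref{lem:close} and~\ref{lem:correct}, and work in
$B_{\rho/2}\times K'$. For small $\e$, the numbers $0$ and $\mu_0$ are regular
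values of every function on the segment from $V$ to $v_\e$, and the
corresponding sublevel sets stay in a fixed compact subset. Hence
$G_\e=\{v_\e<0\}$ is diffeomorphic to $G$, and $\{v_\e<\mu_0\}$ is diffeomorphic
to $\{V<\mu_0\}$. By the $C^2$ estimate, the critical points of $v_\e$ in
$\overline{G_\e}$ are nondegenerate, and $\partial G_\e$ has positive definite
second fundamental form. Being connected and locally convex, $G_\e$ is convex.
Its linear image
\[
 \Omega=\{(X,z):(\e X,z)\in G_\e\}
\]
is therefore smooth, bounded and uniformly convex. The restriction of $u_\e$ to
$\overline\Omega$ is the required solution, with $c=\mu_0$.
\end{proof}

\subsection{Proof of the theorems}

The vanishing statements follow from the usual index argument, as in the proof
of the Lefschetz hyperplane theorem in \cite{Milnor}.

\begin{lemma}\label{lem:vanish}
Let $\Omega\subset\R^n$ be bounded and convex, and let $0\le p<n$. Suppose that
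$u\in C^\infty(\Omega)\cap C(\overline\Omega)$ vanishes on $\partial\Omega$, and
that $D^2u$ has at least $n-p$ positive eigenvalues at every point. Then every
nonempty set $\{u<c\}\subset\Omega$ has $\widetilde H_j=0$ for $j\ge p$.
\end{lemma}

\begin{proof}
The function $u$ has no interior local maximum, so $u<0$ in $\Omega$. Since
$\Omega$ is contractible, we may assume $c<0$. Let $j\ge p$, and let $\Sigma$ be
a reduced $j$-cycle in $\{u<c\}$. It bounds a chain in $\Omega$. Choose
$\delta>0$ such that $u<c-4\delta$ on $\Sigma$ and $u<-4\delta$ on that chain.

By Sard's theorem, we can add to $u$ a linear function of size less than
$\delta$ so as to obtain a Morse function $\widetilde u$. Its critical points
have index at most $p$. Choose regular values $c_1<c_2$ with
$c_1\in(c-3\delta,c-\delta)$ and $c_2\in(-3\delta,-\delta)$. The sets
$M_i=\{\widetilde u\le c_i\}$ are compact in $\Omega$. The cycle lies in
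$M_1\subset\{u<c\}$ and bounds in $M_2$. Up to homotopy, $M_2$ is obtained from
$M_1$ by attaching cells of dimension at most $p$, so $H_{j+1}(M_2,M_1)=0$.
Hence $\Sigma$ bounds in $M_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SL}]
Put $d=n-p=\lfloor2\Theta/\pi\rfloor+1$. Then $d\ge2$ and
\[
 (d-1)\frac\pi2\le\Theta<d\,\frac\pi2.
\]
A matrix with at most $d-1$ positive eigenvalues has phase strictly less than
$(d-1)\pi/2$. Thus $D^2u$ has at least $d$ positive eigenvalues, and (a) follows
from Lemma~\ref{lem:vanish}.

For (b), take $\alpha=\tan(\Theta/d)$. We have $\Theta/d>\pi/4$: for $d=2$ this
is the hypothesis $\Theta>\pi/2$, and for $d\ge3$ we have $\Theta/d\ge\pi/3$.
Hence $\alpha>1$. The operator $F=(1+\alpha^2)(\F_n-\Theta)$ is elliptic
everywhere and satisfies $F_0(\alpha I)=0$. Since
$\arctan''\alpha=-2\alpha/(1+\alpha^2)^2$, it satisfies \eqref{eq:gamma} with
\[
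 \gamma=\frac{2\alpha^2}{1+\alpha^2}>1.
\]
Propositions~\ref{prop:round} and~\ref{prop:transfer} give (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HQ}]
Every matrix in $\Gamma_k$ has at least $k$ positive eigenvalues, so (a) follows
from Lemma~\ref{lem:vanish}.

For (b) and (c), take $d=k$ and $F=\log\sigma_k-\log\sigma_l$ on $\Gamma_k$.
This operator is elliptic \cite{Trudinger}, and $0\oplus B\in\Gamma_k$ for every
positive definite $B\in\operatorname{Sym}(k)$. Suppose $l\ge1$, and define
$\alpha$ by $\alpha^{k-l}=\binom kl$. Then $F_0(\alpha I)=0$ and
$DF_0(\alpha I)=\frac{k-l}{k\alpha}I$. For traceless
$P\in\operatorname{Sym}(k)$,
\[
 \sigma_j(I+xP)=\binom kj
 \Bigl(1-\frac{j(j-1)}{2k(k-1)}x^2|P|^2+O(x^3)\Bigr).
\]
After normalization, \eqref{eq:gamma} therefore holds with
\[
 \gamma=\frac{k}{k-l}\Bigl(1-\frac{l(l-1)}{k(k-1)}\Bigr)
 =\frac{k+l-1}{k-1}>1.
\]
Propositions~\ref{prop:round} and~\ref{prop:transfer} give (b).

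If $l=0$ and $k\ge k_0$, Proposition~\ref{prop:MA} provides a local model of
rank $k-1$. We restrict it to a subspace of dimension $\min\{n-k,k-1\}$ and
apply Proposition~\ref{prop:transfer}. This proves (c).
\end{proof}

\begin{remark}
The realization statements also hold when the eigenvalues of $D^2u$ are replaced
by the principal curvatures of the graph. Indeed, for the graph of
$\delta^2u(x/\delta)$ over $\delta\Omega$, the curvature equation takes the form
$\widetilde F(D^2u,\delta Du)=0$ in $\Omega$, with $\widetilde F$ smooth and
$\widetilde F(\cdot,0)=F$. The linearization at our solution is invertible, so
for small $\delta$ the implicit function theorem gives a $C^2$-close solution
with zero boundary values. In particular, for $k_0\le k<n$, a graph of constant
$\sigma_k$-curvature spanning the boundary of a uniformly convex domain can have
any number of local minima of its height function.
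\end{remark}

\begin{thebibliography}{99}

\bibitem{CC}
X.~Cabr\'e and S.~Chanillo, \emph{Stable solutions of semilinear elliptic
problems in convex domains}, Selecta Math. (N.S.) \textbf{4} (1998), 1--10.

\bibitem{CNS}
L.~Caffarelli, L.~Nirenberg and J.~Spruck, \emph{The Dirichlet problem for
nonlinear second order elliptic equations, III}, Acta Math. \textbf{155} (1985),
261--301.

\bibitem{DG}
F.~De Regibus and M.~Grossi, \emph{On the number of critical points of stable
solutions in bounded strip-like domains}, arXiv:2101.12652.

\bibitem{GG}
F.~Gladiali and M.~Grossi, \emph{On the number of critical points of solutions
of semilinear equations in $\R^2$}, arXiv:1907.09895.

\bibitem{HNS}
F.~Hamel, N.~Nadirashvili and Y.~Sire, \emph{Convexity of level sets for
elliptic problems in convex domains or convex rings: two counterexamples},
Amer. J. Math. \textbf{138} (2016), 499--527.

\bibitem{HL82}
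R.~Harvey and H.~B. Lawson, \emph{Calibrated geometries}, Acta Math.
\textbf{148} (1982), 47--157.

\bibitem{HL09}
F.~R. Harvey and H.~B. Lawson, \emph{Dirichlet duality and the nonlinear
Dirichlet problem}, Comm. Pure Appl. Math. \textbf{62} (2009), 396--443.

\bibitem{Kennington}
A.~U. Kennington, \emph{Power concavity and boundary value problems}, Indiana
Univ. Math. J. \textbf{34} (1985), 687--704.

\bibitem{LMQS}
J.~Li, X.-N. Ma, G.~Qiu and P.~Salani, \emph{A Brunn--Minkowski inequality and
convexity for the $2$-Hessian eigenvalue in convex domains}, arXiv:2609.09175.

\bibitem{LMS}
J.~Li, X.-N. Ma and P.~Salani, \emph{A Brunn--Minkowski inequality for the
Hessian eigenvalue in convex domain}, arXiv:2606.22847.

\bibitem{Lu}
S.~Lu, \emph{On the Dirichlet problem for Lagrangian phase equation with
critical and supercritical phase}, Discrete Contin. Dyn. Syst. \textbf{43}
(2023), 2561--2575.

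\bibitem{MaXu}
X.-N. Ma and L.~Xu, \emph{The convexity of solution of a class Hessian equation
in bounded convex domain in $\R^3$}, J. Funct. Anal. \textbf{255} (2008),
1713--1723.

\bibitem{ML}
L.~G. Makar-Limanov, \emph{Solution of Dirichlet's problem for the equation
$\Delta u=-1$ in a convex region}, Math. Notes \textbf{9} (1971), 52--53.

\bibitem{Milnor}
J.~Milnor, \emph{Morse Theory}, Princeton University Press, 1963.

\bibitem{Qiu}
G.~Qiu, \emph{Nonconvex sublevel sets for the three-dimensional special
Lagrangian equation}, arXiv:2608.08186.

\bibitem{Salani}
P.~Salani, \emph{Convexity of solutions and Brunn--Minkowski inequalities for
Hessian equations in $\R^3$}, Adv. Math. \textbf{229} (2012), 1924--1948.

\bibitem{Trudinger}
N.~S. Trudinger, \emph{On the Dirichlet problem for Hessian equations}, Acta
Math. \textbf{175} (1995), 151--164.

\bibitem{Wang}
X.-J. Wang, \emph{Counterexample to the convexity of level sets of solutions to
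the mean curvature equation}, J. Eur. Math. Soc. \textbf{16} (2014), 1173--1182.

\bibitem{Warren}
M.~Warren, \emph{Nonpolynomial entire solutions to $\sigma_k$ equations}, Comm.
Partial Differential Equations \textbf{41} (2016), 848--853.

\bibitem{Zhang}
Y.~R.-Y. Zhang, \emph{Strictly stable solutions in uniformly convex planar
domains may have nonconvex superlevel sets}, arXiv:2607.06031.

\bibitem{ZhangSurvey}
Y.~R.-Y. Zhang, \emph{A short survey on the convexity of level sets for
divergence-form elliptic equations}, arXiv:2610.39391.

\end{thebibliography}

\end{document}
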